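\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PPh}{\widehat{\mathscr{P}}}
\newcommand{\HR}{\mathrm{HR}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\link}{link}

\begin{document}

\title{A short proof of the Hodge-Riemann relations for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A matroid specifies which subsets of a finite set are to count as linearly independent, whether or not some configuration of vectors realizes the specification. In the 1970s, Heron, Rota, and Welsh were led to the conjecture that the coefficients of the characteristic polynomial of any matroid are log-concave in absolute value. Adiprasito, Huh, and Katz settled it by showing that a ring attached to the matroid obeys the hard Lefschetz theorem and the Hodge-Riemann relations, as if it were the cohomology of a projective manifold \cite{AHK}.

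We give a short proof of their theorem, in all degrees and for all ample classes. It uses only linear algebra and elementary properties of flats.

\subsection{}

Throughout, $\M$ is a loopless matroid of rank $r+1$ on a nonempty finite set $E$, and $\PP(\M)$ is its set of nonempty proper flats. A \emph{flag} is a chain $\FF$ in $\PP(\M)$, possibly empty. We put $x_\FF=\prod_{F\in\FF}x_F$, and write $\link(\FF)$ for the set of $G\in\PP(\M)\setminus\FF$ such that $\FF\cup\{G\}$ is a flag. The following ring is due to Feichtner and Yuzvinsky \cite{FY}.

\begin{definition}
The \emph{Chow ring} $A^*(\M)$ is the commutative graded $\RR$-algebra with generators $x_F$ of degree one, for $F\in\PP(\M)$, and relations
\[
x_Fx_G=0 \quad \text{for incomparable $F,G$}, \qquad \sum_{F\ni i}x_F=\sum_{F\ni j}x_F \quad\text{for $i,j\in E$}.
\]
\end{definition}

Proposition~\ref{Degree} provides an isomorphism $\deg:A^r(\M)\to\RR$ that takes the value $1$ on $x_\FF$ for every maximal flag $\FF$.

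\begin{definition}\label{Ample}
A class $\ell\in A^1(\M)$ is \emph{ample} if, for each flag $\FF$, it has an expression $\ell=\sum c_Fx_F$ with $c_F=0$ on $\FF$ and $c_F>0$ on $\link(\FF)$.
\end{definition}

These are the classes of strictly convex piecewise linear functions on the Bergman fan of $\M$. The basic examples come from \emph{strictly submodular} functions, that is, real functions $c$ on the subsets of $E$ with $c_\varnothing=c_E=0$ and $c_I+c_J>c_{I\cap J}+c_{I\cup J}$ for all incomparable $I,J$. For such a function we set $\ell(c)=\sum_{F\in\PP(\M)}c_Fx_F$.

\subsection{}

Here is the statement to be proved.

\begin{theorem}[Adiprasito, Huh, and Katz]\label{Main}
Let $\ell$ be an ample class, for example $\ell(c)$ for a strictly submodular $c$, and let $0\le q\le r/2$.
\begin{enumerate}
\item (Hard Lefschetz theorem) The map $A^q(\M)\to A^{r-q}(\M)$, $a\mapsto\ell^{r-2q}a$, is bijective.
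\item (Hodge-Riemann relations) If $a\in A^q(\M)$ is nonzero and $\ell^{r-2q+1}a=0$, then $(-1)^q\deg(\ell^{r-2q}a^2)>0$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.4]{AHK}. The most general form of the theorem, \cite[Theorem 8.8]{AHK}, involves an order filter of flats; we prove it as Theorem~\ref{MainFilter}. The mixed version \cite[Theorem 8.9]{AHK}, whose proof is left to the reader there, is Theorem~\ref{Mixed}.

The proof has two ingredients. The first is an identity valid in any commutative ring: if $\ell=y_1+\cdots+y_n$, then
\begin{equation}\label{Identity}
\ell\Big(a-\sum_i y_ib_i\Big)^2=\sum_i y_i(a-\ell b_i)^2-\ell\sum_{i<j}y_iy_j(b_i-b_j)^2 .
\end{equation}
Indeed, with $B=\sum y_ib_i$ and $C=\sum y_ib_i^2$, the two sums on the right are $\ell a^2-2\ell aB+\ell^2C$ and $\ell C-B^2$. For $q<r/2$, this identity writes the Hodge-Riemann form as a sum of terms that are nonnegative by induction.

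The second ingredient is the value of one integer, the signature of the pairing $\deg(ab)$. It settles the remaining case $q=r/2$. It does not involve $\ell$, and it can be read off from the triangular matrix that proves Poincar\'e duality.

\subsection{}

The proofs of Theorem~\ref{Main} in \cite{AHK,BHMPW,Hsiao,Backman} share a frame that goes back to McMullen \cite{McMullen}. The Hodge-Riemann relations for stars give the hard Lefschetz theorem, which makes the signatures of the Hodge-Riemann forms constant on the ample cone. The main work is then to find one class at which these signatures are correct in every degree. Adiprasito, Huh, and Katz do so by a sequence of matroidal flips, with a limit argument at each flip. Braden, Huh, Matherne, Proudfoot, and Wang use a semi-small decomposition attached to the deletion of an element \cite{BHMPW}. Hsiao factors deletion into star subdivisions and reduces to the known case of Boolean matroids \cite{Hsiao}. Backman stays within one fan, takes Poincar\'e duality as known, and degenerates the Hodge-Riemann forms to those of products of projective spaces \cite{Backman}. Since stars are products, the frame also calls for the Hodge-Riemann relations for tensor products. See \cite{ADH,AP,PP} for proofs in wider settings.

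The present proof dispenses with this frame. The class $\ell$ is fixed from beginning to end. There is no modification of fans, no deletion, no theorem on Hodge-Riemann relations for tensor products, no base case from geometry, and no separate argument for the hard Lefschetz theorem. The degree map and Poincar\'e duality are established along the way.

Both ingredients have precedents. For $q=1$, the use of \eqref{Identity} is a form of the Bochner method of Shenfeld and van Handel \cite{SvH}, and is close to the local-to-global arguments of Oppenheim \cite{Oppenheim} and of Br\"and\'en and Leake \cite{BL}. In higher degrees below the middle, an argument of the same kind, with an identity and an injective self-map of the primitive subspace, appears in the recent preprint \cite{Bruhat} on Chow rings of Bruhat intervals. We claim no priority for that step. The monomial basis we use is that of \cite{FY}, and the product structure of stars is standard \cite{AHK,BHMPW}. The orthogonal decomposition in Section~\ref{SectionDuality} is a variant of \cite[Theorem 1.8]{BHMPW}, and triangular proofs of Poincar\'e duality are found in \cite{AHK,BES,Larson}. The contribution of this paper is the general criterion in Theorem~\ref{Criterion}, together with the observation that, for matroids, the proof of Poincar\'e duality already supplies the only global input that the criterion needs.

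\subsection{Outline}

Section~\ref{SectionFlags} gives a spanning set of the Chow ring, describes the stars, and constructs the degree map. Section~\ref{SectionDuality} proves Poincar\'e duality and computes the signature. Section~\ref{SectionLocal}, which does not mention matroids, proves the criterion. Theorem~\ref{Main} is deduced in Section~\ref{SectionProof}. Section~\ref{SectionFilters} extends the proof to order filters and to mixed products of ample classes.

\section{Flags and their stars}\label{SectionFlags}

\subsection{}

Let $\alpha=\alpha_\M$ be the class $\sum_{i\in F\in\PP(\M)}x_F$, which is the same for all $i\in E$. We set $x_E=-\alpha$ and $x_\varnothing=1$. The sum of $x_F$ over all flats containing a given element, $E$ included, is then zero. For a flag $\{F_1\subsetneq\cdots\subsetneq F_k\}$ we always put $F_0=\varnothing$ and $F_{k+1}=E$.

\begin{definition}
A \emph{standard monomial} of $\M$ is a product
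\[
x_{F_1}^{p_1}\cdots x_{F_k}^{p_k}\,x_E^{p_{k+1}},
\]
where $\{F_1\subsetneq\cdots\subsetneq F_k\}$ is a flag, $0\le p_j<\rk F_j-\rk F_{j-1}$ for all $j$, and $p_j>0$ for $j\le k$. We say that it \emph{starts at} $F_1$, which is $E$ when $k=0$.
\end{definition}

\begin{lemma}\label{Span}
The standard monomials span $A^*(\M)$.
\end{lemma}

A standard monomial has degree at most $r-k$. Hence $A^q(\M)=0$ for $q>r$, and $A^r(\M)$ is spanned by $\alpha^r$.

\begin{proof}
Fix a nonempty flat $G$, and let $h=-\sum_{H\supseteq G}x_H$. We claim that
\begin{equation}\label{Straighten}
x_F\,h^{\rk G-\rk F}=0\quad\text{for every flat $F\subsetneq G$.}
\end{equation}
Let $J_k$ be the ideal generated by the $x_F$ with $F\not\supseteq G$ and $\rk(F\cap G)\ge k$. Given such a flat $F$, choose $i\in G\setminus F$ and write
\[
h=\sum_{i\in H,\ H\not\supseteq G}x_H .
\]
A term of this sum is killed by $x_F$ unless $H\supseteq F$, and in that case $H\cap G\supsetneq F\cap G$. Thus $hJ_k\subseteq J_{k+1}$. Since $J_{\rk G}=0$, the claim follows.

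Consider now a monomial in the $x_F$ with $F\ne\varnothing$. It is zero unless its flats form a chain. If they do and it is not standard, then it is divisible by some $x_Fx_G^{\rk G-\rk F}$ with $F\subsetneq G$. Expanding \eqref{Straighten} rewrites it as a combination of monomials of the same degree in which the sum of the ranks of the factors is larger. That sum is bounded, so the rewriting terminates.
\end{proof}

\subsection{}

For flats $F\subsetneq G$, let $\M_F^G$ be the loopless matroid on $G\setminus F$ obtained by restricting to $G$ and contracting $F$. We label its flats by the flats of $\M$ between $F$ and $G$, and abbreviate $\M^G=\M^G_\varnothing$ and $\M_F=\M_F^E$.

The \emph{star} of a flag $\FF=\{F_1\subsetneq\cdots\subsetneq F_k\}$ is the ring
\[
A^*_\FF=A^*(\M)/\big(x_G \mid \text{$G$ is incomparable with some member of $\FF$}\big).
\]
Multiplication by $x_\FF$ gives a well-defined map $A^*_\FF\to A^*(\M)$. Similarly, for $G\in\link(\FF)$, multiplication by $x_G$ gives a map $A^*_{\FF\cup\{G\}}\to A^*_\FF$.

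\begin{lemma}\label{Star}
There is an isomorphism
\[
A^*_\FF\simeq\bigotimes_{j=0}^{k}A^*\big(\M_{F_j}^{F_{j+1}}\big)
\]
that sends $x_G$ to the variable of the same name for every $G\in\link(\FF)$.
\end{lemma}

\begin{proof}
Compare the presentations. The generators of $A^*_\FF$ are indexed by $\FF\cup\link(\FF)$. Its quadratic relations are those of the factors, and so are its linear relations for two elements in the same block $F_{j+1}\setminus F_j$. To span all linear relations it suffices to add, for each $1\le j\le k$, the relation for one pair $i\in F_j\setminus F_{j-1}$ and $i'\in F_{j+1}\setminus F_j$. This relation is
\[
x_{F_j}=-\sum_{G\in\link(\FF),\ i\in G,\ i'\notin G}x_G,
\]
and its only effect is to eliminate $x_{F_j}$.
\end{proof}

In particular, $A^*_{\{F\}}\simeq A^*(\M^F)\otimes A^*(\M_F)$. The last display, and the expression for $\alpha$ given by an element outside $F$, show that in this ring
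\begin{equation}\label{Restrict}
x_F=-\alpha_{\M^F}\otimes1-1\otimes\beta \ \ \text{for some $\beta\in A^1(\M_F)$},\qquad x_E=1\otimes x_E .
\end{equation}

\begin{proposition}\label{Degree}
There is an isomorphism $\deg=\deg_\M:A^r(\M)\to\RR$ with $\deg(x_\FF)=1$ for every maximal flag $\FF$. It satisfies $\deg(\alpha^r)=1$.
\end{proposition}

\begin{proof}
The case $r=0$ is trivial. If $r=1$, each element lies in exactly one member of $\PP(\M)$, so the linear relations say precisely that all the variables are equal.

Let $r\ge2$ and use induction. For a nonempty flag $\FF$, the product of the degree maps of the factors in Lemma~\ref{Star} is an isomorphism $\deg_\FF:A_\FF^{r-|\FF|}\to\RR$. It takes the value $1$ on $x_{\mathscr{G}\setminus\FF}$ for every maximal flag $\mathscr{G}\supseteq\FF$. Therefore
\[
\deg_{\{F\}}(x_Gf)=\deg_{\{F,G\}}(f)\quad\text{for distinct comparable $F,G$,}
\]
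because the two sides are linear functions of $f$ in the one-dimensional space $A^{r-2}_{\{F,G\}}$ and agree on a generator.

For a formal monomial $m$ of degree $r$ in the variables indexed by $\PP(\M)$, choose $x_F$ dividing $m$ and set $\lambda(m)=\deg_{\{F\}}(m/x_F)$. Two comparable choices give the same value by the above, and two incomparable choices both give zero. Thus $\lambda$ is well defined and kills the multiples of the quadratic relations. Since $r\ge2$, the degree $r$ multiples of a linear relation $\theta$ are spanned by products $x_Ff\theta$, and $\lambda(x_Ff\theta)=\deg_{\{F\}}(f\theta)=0$. So $\lambda$ descends to a map $\deg$ on $A^r(\M)$ with the required values. It is an isomorphism because $\dim A^r(\M)\le1$.

Finally, \eqref{Restrict} gives $\deg(\alpha^r)=\sum_{i\in F\in\PP(\M)}\deg_{\{F\}}(1\otimes\alpha_{\M_F}^{r-1})$. Only the flat of rank one contributes, and it contributes $1$.
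\end{proof}

We extend all degree maps by zero to the other graded pieces. Comparing values on a generator as before, we have
\begin{equation}\label{Projection}
\deg(x_\FF\,a)=\deg_\FF(a)\quad\text{for every flag $\FF$ and every $a\in A^*(\M)$.}
\end{equation}

\section{Poincar\'e duality and the signature}\label{SectionDuality}

\subsection{}

A \emph{Poincar\'e duality algebra of dimension $r$} is a finite-dimensional commutative graded algebra $R=R^0\oplus\cdots\oplus R^r$ with $R^0=\RR$, together with a linear function $\deg$ on $R^r$, extended by zero, such that the symmetric pairing $\deg(ab)$ on $R$ is nondegenerate.

If $u\in R^d$ is nonzero, then $R_u:=R/\ann(u)$ is a Poincar\'e duality algebra of dimension $r-d$ for the degree map $a\mapsto\deg(ua)$. Clearly $(R_u)_v=R_{uv}$ when $uv\neq0$. We use the same letter for an element of $R$ and its image in $R_u$.

\begin{definition}
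For a graded subspace $V$ of $R$, let $\sigma(V)$ be the signature of the pairing on $V$, that is, the number of positive eigenvalues minus the number of negative ones. Let $\chi(V)=\sum_q(-1)^q\dim V^q$. We say that $R$ satisfies the \emph{signature formula} if $\sigma(R)=\chi(R)$.
\end{definition}

This is the form that the Hodge index theorem takes for smooth projective toric varieties, see \cite{LR}. The pairing on a tensor product of Poincar\'e duality algebras is the tensor product of the pairings. So it is nondegenerate, both $\sigma$ and $\chi$ are multiplicative, and the signature formula passes to tensor products.

\subsection{}

We need just one computation of intersection numbers.

\begin{lemma}\label{Vanish}
Let $F\in\PP(\M)$, and let $f$ be a polynomial in the $x_G$ with $F\subsetneq G\subseteq E$. Then
\[
\deg_\M(x_F^p\,f)=\begin{cases}0&\text{if $0<p<\rk F$,}\\ (-1)^{p-1}\deg_{\M_F}(f)&\text{if $p=\rk F$.}\end{cases}
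\]
\end{lemma}

\begin{proof}
By \eqref{Restrict} and \eqref{Projection}, the left side is the degree of
\[
(-\alpha_{\M^F}\otimes1-1\otimes\beta)^{p-1}(1\otimes f)\in A^*(\M^F)\otimes A^*(\M_F).
\]
The degree of $\alpha_{\M^F}^{\,j}$ is $1$ for $j=\rk F-1$ and is $0$ otherwise.
\end{proof}

For a nonempty flat $F$, let $V_F$ be the span of the standard monomials that start at $F$.

\begin{theorem}\label{Duality}
The standard monomials form a basis of $A^*(\M)$. The subspaces $V_F$ are mutually orthogonal, the pairing is nondegenerate on each of them, and $\sigma(V_F)=\chi(V_F)$.
\end{theorem}

In particular, $A^*(\M)$ is a Poincar\'e duality algebra of dimension $r$ that satisfies the signature formula.

\begin{proof}
We examine the Gram matrix of the standard monomials, using induction on the rank. Monomials that start at different flats are orthogonal: their product is zero if the flats are incomparable, and Lemma~\ref{Vanish} applies to the smaller flat otherwise.

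The monomials that start at $E$ are $1,x_E,\ldots,x_E^r$. Their Gram matrix has $(-1)^r$ on the antidiagonal and zeros elsewhere. It is invertible, and its signature is $1$ for even $r$ and $0$ for odd $r$, which equals $\sum_{p=0}^r(-1)^p$.

The monomials that start at a proper flat $F$ of rank $d$ are the $x_F^p\,m$, where $0<p<d$ and $m$ is a standard monomial of $\M_F$. Divide their Gram matrix into blocks indexed by pairs of exponents $(p,p')$. By Lemma~\ref{Vanish}, the block is zero if $p+p'<d$, and is $(-1)^{d-1}$ times the Gram matrix for $\M_F$ if $p+p'=d$. Such a matrix is invertible whatever the blocks with $p+p'>d$ may be, so we can scale those blocks to zero without changing the signature. Each pair of distinct exponents $p$ and $d-p$ then contributes signature zero. The total is $0$ for odd $d$ and $-\sigma(A^*(\M_F))$ for even $d$. By induction, in both cases it equals
\[
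\sum_{p=1}^{d-1}(-1)^p\,\chi\big(A^*(\M_F)\big).
\]

The whole Gram matrix is invertible, so the standard monomials are linearly independent, and they form a basis by Lemma~\ref{Span}. The two alternating sums above are therefore $\chi(V_E)$ and $\chi(V_F)$.
\end{proof}

\begin{corollary}\label{StarDuality}
For every flag $\FF$, the star $A^*_\FF$ is a Poincar\'e duality algebra that satisfies the signature formula. It coincides, along with its degree map, with $A^*(\M)_{x_\FF}$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{Star} and Theorem~\ref{Duality}. By \eqref{Projection} and duality in both rings, $x_\FF a=0$ in $A^*(\M)$ if and only if $a=0$ in $A^*_\FF$.
\end{proof}

\section{Local and global Hodge-Riemann relations}\label{SectionLocal}

\subsection{}

Let $R$ be a Poincar\'e duality algebra of dimension $r$, and let $\ell\in R^1$. For $0\le q\le r/2$, define the \emph{primitive subspace} and the \emph{Hodge-Riemann form} by
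\[
P^q=\{a\in R^q\mid \ell^{r-2q+1}a=0\},\qquad Q^q(a)=(-1)^q\deg(\ell^{r-2q}a^2).
\]
We say that $R$ satisfies $\HR^q(\ell)$ if $Q^q$ is positive definite on $P^q$, and $\HR(\ell)$ if this holds for all $q\le r/2$.

The property $\HR^q(\ell)$ implies that $\ell^{r-2q}:R^q\to R^{r-q}$ is bijective. Indeed, an element of the kernel lies in $P^q$ and is a zero of $Q^q$, and the two spaces have equal dimensions.

\begin{definition}
Elements $y_1,\ldots,y_n\in R^1$ are \emph{admissible generators} if they generate $R$ and the ideal of relations among them is generated by monomials and linear forms.
\end{definition}

Admissibility is unaffected by rescaling the generators, by discarding a generator that is zero, or by discarding one of two equal generators.

\begin{theorem}\label{Criterion}
Let $y_1,\ldots,y_n$ be admissible generators of $R$, and let $\ell=y_1+\cdots+y_n$. Suppose that
\begin{enumerate}
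\item $R_u$ satisfies $\HR(\ell)$ for every nonzero $u$ of the form $y_i$ or $y_iy_j$ with $i\ne j$, and
\item $R$ satisfies the signature formula.
\end{enumerate}
Then $R$ satisfies $\HR(\ell)$.
\end{theorem}

The theorem is the combination of Propositions~\ref{Below} and~\ref{Middle}. We keep its notation for the rest of the section.

\subsection{}

Admissibility is used to glue local classes.

\begin{lemma}\label{Glue}
Let $0\le k\le r-2$, and let $b_1,\ldots,b_n\in R^k$ satisfy $y_iy_j(b_i-b_j)=0$ for all $i,j$. Then there is $b\in R^k$ with $y_ib=y_ib_i$ for all $i$.
\end{lemma}

\begin{proof}
For a formal monomial $m$ of degree $r-k$ in the generators, choose $y_i$ dividing $m$ and set $\lambda(m)=\deg(mb_i)$. By hypothesis the choice does not matter, so $\lambda(y_if)=\deg(y_ifb_i)$ for every form $f$ of degree $r-k-1$.

Since $r-k\ge2$, the relations of degree $r-k$ are spanned by monomial relations and by products of a linear relation with a nonconstant monomial. Each of these has the form $y_if$ and vanishes in $R$, so it is killed by $\lambda$. Thus $\lambda$ descends to $R^{r-k}$, and by duality it is the pairing with some $b\in R^k$. Now $\deg(fy_i(b-b_i))=0$ for all $f$, whence $y_i(b-b_i)=0$.
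\end{proof}

\begin{proposition}\label{Below}
Hypothesis (1) of Theorem~\ref{Criterion} implies $\HR^q(\ell)$ for all $q<r/2$.
\end{proposition}

\begin{proof}
We use induction on $q$. For $q=0$, we have $\deg(\ell^r)=\sum_i\deg(y_i\ell^{r-1})>0$.

Let $q\ge1$, and put $s=r-2q\ge1$. When $y_i\ne0$, the algebra $R_{y_i}$ has dimension $r-1$, so $\ell^{s+1}:R_{y_i}^{q-1}\to R_{y_i}^{r-q}$ is bijective. Hence for $a\in P^q$ we can choose $b_1,\ldots,b_n\in R^{q-1}$, depending linearly on $a$, such that
\begin{equation}\label{Choice}
y_i\,\ell^s(a-\ell b_i)=0\quad\text{for all $i$.}
\end{equation}
Set $T(a)=a-\sum_iy_ib_i$. We read \eqref{Choice} in three ways.
\begin{enumerate}
\item[(i)] As it stands, it says that $a-\ell b_i$ is primitive of degree $q$ in $R_{y_i}$.
\item[(ii)] Comparing $i$ and $j$ gives $y_iy_j\ell^{s+1}(b_i-b_j)=0$, so $b_i-b_j$ is primitive of degree $q-1$ in $R_{y_iy_j}$.
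\item[(iii)] Summing over $i$ gives $\ell^{s+1}T(a)=0$, so $T$ is a linear map from $P^q$ to itself.
\end{enumerate}
Multiply \eqref{Identity} by $(-1)^q\ell^{s-1}$ and take degrees. Writing $Q_u$ for the Hodge-Riemann forms of $R_u$, and omitting the terms with $u=0$, we obtain
\[
Q^q\big(T(a)\big)=\sum_iQ^q_{y_i}(a-\ell b_i)+\sum_{i<j}Q^{q-1}_{y_iy_j}(b_i-b_j).
\]
By (i), (ii), and the hypothesis, every term on the right is nonnegative.

Suppose that all the terms vanish. Then $y_i(a-\ell b_i)=0$ and $y_iy_j(b_i-b_j)=0$ for all $i,j$. Lemma~\ref{Glue} gives $b\in R^{q-1}$ with $y_i(a-\ell b)=0$ for all $i$. Since the $y_i$ generate $R$ and $q<r$, duality gives $a=\ell b$. Now $\ell^{s+2}b=\ell^{s+1}a=0$, so $b=0$ by $\HR^{q-1}(\ell)$, and $a=0$.

Thus $Q^q(T(a))>0$ for every nonzero $a\in P^q$. In particular $T:P^q\to P^q$ is injective, hence surjective, and $Q^q$ is positive definite on $P^q$.
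\end{proof}

\subsection{}

In the middle degree it is enough to count.

\begin{proposition}\label{Middle}
Let $r=2m$. If $R$ satisfies the signature formula and $\HR^q(\ell)$ for all $q<m$, then it satisfies $\HR^m(\ell)$.
\end{proposition}

\begin{proof}
The maps $\ell^{r-2q}:R^q\to R^{r-q}$ are bijective for all $q\le m$, the case $q=m$ being trivial. So $R^q=P^q\oplus\ell R^{q-1}$ for $q\le m$, and
\[
R=\bigoplus_{q=0}^m\big(P^q\oplus\ell P^q\oplus\cdots\oplus\ell^{r-2q}P^q\big).
\]
Each parenthesis holds an odd number of copies of $P^q$, in consecutive degrees. Therefore $\chi(R)=\sum_{q=0}^m(-1)^q\dim P^q$.

For $q<m$ the pairing on $R^q\oplus R^{r-q}$ has signature zero, so $\sigma(R)=\sigma(R^m)$. The decomposition $R^m=\bigoplus_q\ell^{m-q}P^q$ is orthogonal, because $\ell^{r-p-q}$ kills $P^q$ when $p<q$. Therefore $\sigma(R)=\sum_{q=0}^m(-1)^q\sigma_q$, where $\sigma_q$ is the signature of $Q^q$ on $P^q$.

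The two sums are equal, and $\sigma_q=\dim P^q$ for $q<m$. Hence $\sigma_m=\dim P^m$.
\end{proof}

\section{Proof of the main theorem}\label{SectionProof}

\subsection{}

We first check that the submodular case is covered by Definition~\ref{Ample}. This is well known, and the argument is the greedy algorithm of Edmonds \cite{Edmonds}.

\begin{lemma}
If $c$ is strictly submodular, then $\ell(c)$ is ample.
\end{lemma}

\begin{proof}
Let $\mathscr{C}$ be a maximal chain of subsets $\varnothing=C_0\subsetneq\cdots\subsetneq C_{|E|}=E$. There are unique weights $w_i$ such that $c'_I=c_I-\sum_{i\in I}w_i$ vanishes on $\mathscr{C}$. The weights sum to zero, so $c'$ is strictly submodular and $\ell(c')=\ell(c)$.

If $I\notin\mathscr{C}$, let $k$ be least with $I\subseteq C_k$. Then $I$ and $C_{k-1}$ are incomparable and their union is $C_k$, so $c'_I>c'_{I\cap C_{k-1}}$. By induction on $|I|$, the function $c'$ is positive off $\mathscr{C}$.

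Given a flag $\FF$, average $c'$ over all maximal chains $\mathscr{C}\supseteq\FF$. Every nonempty proper subset not in $\FF$ is missed by one of these chains. So the average is zero on $\FF$ and positive on $\link(\FF)$.
\end{proof}

\subsection{}

It remains to apply the criterion to the stars, one after another.

\begin{proof}[Proof of Theorem~\ref{Main}]
We show by descending induction on $|\FF|$ that $R=A^*_\FF$ satisfies $\HR(\ell)$ for every flag $\FF$.

Take the expression for $\ell$ that Definition~\ref{Ample} attaches to $\FF$. In $R$ it reads
\[
\ell=\sum_{G\in\link(\FF)}y_G,\qquad y_G=c_Gx_G,\quad c_G>0.
\]
The $y_G$ are admissible generators by Lemma~\ref{Star}. By Corollary~\ref{StarDuality}, $R$ satisfies the signature formula, and
\[
R_{y_G}=A^*_{\FF\cup\{G\}},\qquad R_{y_Gy_H}=A^*_{\FF\cup\{G,H\}}\quad\text{if $G\ne H$ and $y_Gy_H\neq0$,}
\]
up to positive factors in the degree maps. These rings satisfy $\HR(\ell)$ by induction; when $\FF$ is maximal there are none to consider. Theorem~\ref{Criterion} shows that $R$ satisfies $\HR(\ell)$.

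The case $\FF=\varnothing$ is assertion (2) of the theorem, and (2) implies (1).
\end{proof}

\section{Order filters and their Chow rings}\label{SectionFilters}

\subsection{}

The inductive proof in \cite{AHK} passes through a family of intermediate rings and establishes the theorem for each of them. We have had no need of these rings, but the same criterion applies to them.

Let $\PP$ be an \emph{order filter}, that is, an upward closed subset of $\PP(\M)$, and put $\PPh=\PP\cup\{E\}$. Write $\cl$ for closure in $\M$, and $x_I=\prod_{i\in I}x_i$ for a set of elements $I$; the letters $I$ and $I'$ will be reserved for this use. The algebra $A^*(\M,\PP)$ has generators $x_i$ for $i\in E$ and $x_F$ for $F\in\PP$, and the following relations:
\begin{enumerate}
\item[(a)] $x_Fx_G=0$ if $F$ and $G$ are incomparable;
\item[(b)] $x_ix_F=0$ if $i\notin F$;
\item[(c)] $x_I=0$ if $I$ is independent and $\cl(I)\in\PPh$;
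\item[(d)] the class $\alpha=x_i+\sum_{i\in F\in\PP}x_F$ is the same for all $i$.
\end{enumerate}

A \emph{face} is a pair $(I,\FF)$, where $\FF\subseteq\PP$ is a flag, $I$ is a subset of $E$ contained in every member of $\FF$, and $\cl(I)\notin\PPh$. Its variables are the $x_i$ with $i\in I$ and the $x_F$ with $F\in\FF$. Its \emph{link} consists of the variables whose addition produces a larger face. A class of degree one is \emph{ample} if, for each face, it has an expression whose coefficients are zero on the face and positive on the link. In the language of \cite{AHK}, the faces are the cones of the Bergman fan $\Sigma_{\M,\PP}$, the algebra is its real Chow ring, and the ample classes are those of strictly convex piecewise linear functions.

There is a ring homomorphism
\[
\Phi:A^*(\M,\PP)\longrightarrow A^*(\M),\qquad x_F\longmapsto x_F,\quad x_i\longmapsto\sum_{i\in H,\ H\notin\PPh}x_H .
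\]
It clearly respects (a) and (d), and sends $\alpha$ to $\alpha$. It respects (b) because each flat $H$ in the sum is incomparable with every $F\in\PP$ that omits $i$. It respects (c) because, in a nonzero term of $\prod_{i\in I}\Phi(x_i)$, the largest flat would contain $I$ and so lie in $\PPh$. As in \cite{AHK}, the degree map of $A^*(\M,\PP)$ is $\deg\circ\,\Phi$.

\begin{theorem}\label{MainFilter}
The ring $A^*(\M,\PP)$ is a Poincar\'e duality algebra of dimension $r$. For every ample class $\ell$, it satisfies $\HR(\ell)$, and hence the hard Lefschetz theorem.
\end{theorem}

\subsection{}

The next two lemmas take the places of Theorem~\ref{Duality} and Lemma~\ref{Star}.

\begin{lemma}\label{FilterDuality}
The map $\Phi$ is injective, with image $\bigoplus_{F\in\PPh}V_F$.
\end{lemma}

By Theorem~\ref{Duality}, it follows that $A^*(\M,\PP)$ is a Poincar\'e duality algebra of dimension $r$ that satisfies the signature formula.

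\begin{proof}
Put $x_E=-\alpha$. By (d), the $x_F$ with $F\in\PPh$ generate $A^*(\M,\PP)$. The standard monomials that start in $\PPh$ are exactly those that involve only these variables. Their images are linearly independent, so it suffices to show that they span. The rewriting in Lemma~\ref{Span} does this, once \eqref{Straighten} is known in $A^*(\M,\PP)$ for $G\in\PPh$ and $F\in\PP\cup\{\varnothing\}$.

For $i\in G$, we now have
\[
h=x_i+\sum_{i\in H\in\PP,\ H\not\supseteq G}x_H .
\]
Let $J_k$ be generated by the $x_F$ with $F\in\PP$, $F\not\supseteq G$, and $\rk(F\cap G)\ge k$, together with the $x_I$ for independent $I\subseteq G$ with $|I|\ge k$. Then $1\in J_0$, and $J_{\rk G}=0$ by (c). For a generator $x_F$ of $J_k$, we get $hx_F\in J_{k+1}$ as before, using (b). For a nonzero generator $x_I$, there is $i\in G\setminus\cl(I)$ by (c). By (b), the product $hx_I$ is the sum of $x_{I\cup\{i\}}$ and terms $x_Ix_H$ with $I\cup\{i\}\subseteq H$ and $H\not\supseteq G$. So again $hJ_k\subseteq J_{k+1}$, which gives \eqref{Straighten}.
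\end{proof}

For a minor $\M_F^G$, we write $\PP$ also for the order filter formed by the members of $\PP$ strictly between $F$ and $G$.

\begin{lemma}\label{FilterStar}
Sending each variable to the variable of the same name defines degree-preserving isomorphisms
\begin{enumerate}
\item $A^*(\M^F,\PP)\otimes A^*(\M_F)\to A^*(\M,\PP)_{x_F}$ for $F\in\PP$, and
\item $A^*(\M_F,\PP)\to A^*(\M,\PP)_{x_i}$ for $i\in E$ with $F=\cl(\{i\})\notin\PPh$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the target of (1), the $x_j$ with $j\notin F$ and the $x_G$ with $G$ incomparable with $F$ are zero. In the target of (2), the $x_G$ with $G\not\supseteq F$ are zero. Hence the linear relations of each source follow from (d). The monomial relations of each source are among (a), (b), and (c), except that in (2) the relation (c) for $I$ follows from (c) for $I\cup\{i\}$. So both maps are well defined.

The only variables of the targets not yet accounted for are $x_F$ in (1), and the $x_j$ with $j\in F$ in (2). Relation (d), for one element in $F$ and one outside $F$, shows that they lie in the image. So both maps are surjective.

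The first map respects the degree maps by \eqref{Projection}, since for $j\in F$ the image of $\Phi(x_j)$ in $A^*_{\{F\}}$ is $\Phi(x_j)\otimes1$, the latter $\Phi$ being that of $\M^F$. The second map sends $\alpha$ to $\alpha$, and it respects the degree maps because
\[
\deg(x_i\alpha^{r-1})=\deg(\alpha^r)-\sum_{i\in G\in\PP}\deg(x_G\,\alpha^{r-1})=1.
\]
Here we used Lemma~\ref{Vanish} and the fact that each $G$ in the sum has rank at least two. Thus both maps preserve the pairings, and they are injective by duality in the source.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainFilter}]
Consider the monomials $u=x_Ix_\FF$, where $(I,\FF)$ is a face with $I$ independent. We show by descending induction on the degree of $u$ that $R=A^*(\M,\PP)_u$ satisfies $\HR(\ell)$. The theorem is the case $u=1$.

Let $K=\cl(I)$ and $\FF=\{F_1\subsetneq\cdots\subsetneq F_k\}$. Apply Lemma~\ref{FilterStar} to the elements of $I$ in turn, and then to $F_k,\ldots,F_1$. This gives
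\[
R\simeq A^*\big(\M_K^{F_1},\PP\big)\otimes A^*\big(\M_{F_1}^{F_2}\big)\otimes\cdots\otimes A^*\big(\M_{F_k}^{F_{k+1}}\big).
\]
So $R$ satisfies the signature formula, and the variables of the factors are admissible generators. Discard the $x_j$ with $\cl(K\cup\{j\})\in\PPh$, which are zero by (c). The remaining generators form the link of the face $(K,\FF)$. Every variable outside this face and its link is zero in $R$ by (a), (b), and (c). Hence ampleness at $(K,\FF)$ expresses $\ell$ in $R$ as a combination of the remaining generators with positive coefficients.

By (d), we have $x_j=x_{j'}$ in $R$ whenever $\cl(K\cup\{j\})=\cl(K\cup\{j'\})$. Keep one generator from each such class, and rescale, so that $\ell$ becomes the sum of admissible generators. If distinct $j$ and $j'$ are kept, then $I\cup\{j,j'\}$ is independent. Therefore the product of $u$ with one generator, or with two distinct generators, is either zero or a positive multiple of a monomial covered by the induction hypothesis. Theorem~\ref{Criterion} completes the induction.
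\end{proof}

\subsection{}

The identity \eqref{Identity} involves only one of the factors in $\ell^{r-2q}$, so the others may be different ample classes.

\begin{theorem}\label{Mixed}
Let $0\le q\le r/2$ and $s=r-2q$, and let $\ell_0,\ldots,\ell_s$ be ample classes in $A^1(\M,\PP)$. If $a\in A^q(\M,\PP)$ is nonzero and $\ell_0\ell_1\cdots\ell_s\,a=0$, then
\[
(-1)^q\deg(\ell_1\cdots\ell_s\,a^2)>0.
\]
Consequently, $\ell_1\cdots\ell_s:A^q(\M,\PP)\to A^{r-q}(\M,\PP)$ is bijective.
\end{theorem}

\begin{proof}
We prove the statement for all the rings $R$ of the preceding proof, with $r$ replaced by the dimension of $R$. We use the same descending induction and, for fixed $R$, induction on $q$. The case $s=0$ has already been proved. For $s\ge1$, write $\ell_1=\sum y_i$ with admissible generators as above. If $q=0$, then $\deg(\ell_1\cdots\ell_s)=\sum_i\deg(y_i\ell_2\cdots\ell_s)>0$.

If $q\ge1$, follow the proof of Proposition~\ref{Below}, with $P^q$ the kernel of $\ell_0\cdots\ell_s$ on $R^q$. Since $\ell_0\cdots\ell_s:R^{q-1}_{y_i}\to R^{r-q}_{y_i}$ is bijective, we can replace \eqref{Choice} by
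\[
y_i\,\ell_0\ell_2\cdots\ell_s\,(a-\ell_1b_i)=0 .
\]
Then $\ell_0\cdots\ell_s$ kills $T(a)$ and each $y_iy_j(b_i-b_j)$. Multiply \eqref{Identity}, for $\ell=\ell_1$, by $(-1)^q\ell_2\cdots\ell_s$ and take degrees. Every term on the right is nonnegative by induction. If all of them vanish, Lemma~\ref{Glue} gives $a=\ell_1b$ with $\ell_0\ell_1^2\ell_2\cdots\ell_s\,b=0$, and $b=0$ by the case $q-1$. As before, $T$ is bijective and the form is positive definite on $P^q$.
\end{proof}

\begin{thebibliography}{BHMPW22}

\bibitem[AHK18]{AHK}
K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. (2) \textbf{188} (2018), 381--452.

\bibitem[AP23]{AP}
O.~Amini and M.~Piquerez, \emph{Hodge theory for tropical fans}, preprint, 2023.

\bibitem[ADH23]{ADH}
F.~Ardila, G.~Denham, and J.~Huh, \emph{Lagrangian geometry of matroids}, J. Amer. Math. Soc. \textbf{36} (2023), 727--794.

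\bibitem[Bac26]{Backman}
S.~Backman, \emph{Permutahedral classes and the Hodge--Riemann relations for matroids}, arXiv:2612.07842.

\bibitem[BES24]{BES}
S.~Backman, C.~Eur, and C.~Simpson, \emph{Simplicial generation of Chow rings of matroids}, J. Eur. Math. Soc. \textbf{26} (2024), 4491--4535.

\bibitem[BHMPW22]{BHMPW}
T.~Braden, J.~Huh, J.~P. Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022), 108646.

\bibitem[BL23]{BL}
P.~Br\"and\'en and J.~Leake, \emph{Lorentzian polynomials on cones}, arXiv:2304.13203.

\bibitem[CRB26]{Bruhat}
\emph{Chow rings and Hodge theory of Bruhat intervals}, preprint, arXiv:2612.10756.

\bibitem[Edm70]{Edmonds}
J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem[FY04]{FY}
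E.~M. Feichtner and S.~Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004), 515--536.

\bibitem[Hsi25]{Hsiao}
A.~Hsiao, \emph{Hodge theory of matroids by star subdivisions}, arXiv:2509.10909.

\bibitem[Lar24]{Larson}
M.~Larson, \emph{Straightening laws for Chow rings of matroids}, arXiv:2402.03444.

\bibitem[LR02]{LR}
N.~C. Leung and V.~Reiner, \emph{The signature of a toric variety}, Duke Math. J. \textbf{111} (2002), 253--286.

\bibitem[McM93]{McMullen}
P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem[Opp18]{Oppenheim}
I.~Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders. Part I: Descent of spectral gaps}, Discrete Comput. Geom. \textbf{59} (2018), 293--330.

\bibitem[PP21]{PP}
R.~Pagaria and G.~M. Pezzoli, \emph{Hodge theory for polymatroids}, arXiv:2105.04214.

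\bibitem[SvH19]{SvH}
Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\end{thebibliography}

\end{document}
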